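\documentclass[12pt, leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{mainthm}[theorem]{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Scattered spaces, hereditarily Baire spaces and the problem of $l$-invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tychonoff spaces $X$ and $Y$ are called {\em $l$-equivalent} if $C_p(X)$ and $C_p(Y)$ are linearly homeomorphic. We solve the problem of whether $l$-equivalence preserves scatteredness and the hereditary Baire property. In general it preserves neither, even for countable spaces with isomorphic free topological groups. We also identify the only obstruction, and deduce that both properties pass from an arbitrary space to every $l$-equivalent space that is Fr\'echet--Urysohn, pseudocompact or a $q$-space. In particular, the hereditary Baire property is $l$-invariant for metrizable spaces. Linear homeomorphisms between spaces of bounded functions turn out to preserve both properties without any restriction.
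\end{abstract}

\section{Introduction}

By a space we always mean a {\em Tychonoff} space. A space is {\em scattered} if each of its nonempty closed subspaces has an isolated point, and {\em hereditarily Baire} if each of its closed subspaces is Baire. The latter holds if and only if no nonempty closed subspace is meager in itself, so scattered spaces are hereditarily Baire. We write $C_p(X)$ for the space of continuous real-valued functions on $X$ with the topology of pointwise convergence, and $C_p^*(X)$ for its subspace of bounded functions.

Spaces $X$ and $Y$ are called {\em $M$-equivalent} if their free topological groups are topologically isomorphic; {\em $A$-equivalent} if the same holds for their free abelian topological groups; and {\em $l$-equivalent} if $C_p(X)$ and $C_p(Y)$ are linearly homeomorphic. Each of these relations implies the next one (see~\cite[Section 7.10]{AT}). A property preserved by $l$-equivalence is called {\em $l$-invariant}, and similarly for $M$ and $A$. The search for such properties goes back to Graev~\cite{Gr} and Arhangel'skii~\cite{A82}. We are concerned with the following two problems, for which we refer to the recent paper of Krupski and Kucharski~\cite{KK}.

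\begin{problem}\label{p1}
Is scatteredness preserved by $l$-equivalence, or at least by $A$- or $M$-equivalence?
\end{problem}

\begin{problem}\label{p2}
Is the hereditary Baire property preserved by these equivalences? Is it $l$-invariant at least for metrizable spaces?
\end{problem}

Baars~\cite{B94} proved that scatteredness is $l$-invariant for first-countable paracompact spaces. Later he studied the corresponding question for $C_p^*$ over metrizable spaces~\cite{B21,B23}. Baars, de Groot and Pelant~\cite{BGP} showed that among metrizable spaces complete metrizability, which is stronger than the hereditary Baire property, is $l$-invariant. Krupski and Kucharski~\cite{KK} obtained the following results on $A$-equivalence.

\begin{theorem}[Krupski, Kucharski]\label{KK}
Let $X$ and $Y$ be $A$-equivalent spaces.
\begin{enumerate}[label=(\roman*)]
\item If $X$ and $Y$ are first-countable and perfect, and $X$ is hereditarily Baire, then so is $Y$.
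\item If in both spaces every nonempty closed set has a $W$-point, and $X$ is scattered, then so is $Y$.
\end{enumerate}
\end{theorem}

Recall that a space $Y$ is {\em Fr\'echet--Urysohn at a point} $y$ if every set whose closure contains $y$ contains a sequence converging to $y$. This is the case at every $W$-point. If it is the case at all points, then $Y$ is {\em Fr\'echet--Urysohn}. A space is a {\em $q$-space} if each point has neighborhoods $U_n$, $n\in\w$, such that every sequence of points $y_n\in U_n$ has a cluster point. First-countable spaces belong to both classes.

Our main result solves Problems~\ref{p1} and~\ref{p2}.

\begin{mainthm}\label{main}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item There exists a countable scattered metrizable space that is $M$-equivalent to a countable space without isolated points. Hence neither scatteredness nor the hereditary Baire property is $M$-, $A$- or $l$-invariant.
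\item Let $Y$ be Fr\'echet--Urysohn, pseudocompact or a $q$-space. If $Y$ is $l$-equivalent to a scattered (resp. hereditarily Baire) space, then $Y$ is scattered (resp. hereditarily Baire).
\end{enumerate}
\end{mainthm}

In particular, both properties are $l$-invariant for first-countable spaces, and so for metrizable ones. Note that part (ii) puts no additional restriction on the other space.

We derive Main Theorem~\ref{main} from two more general results. A space is a {\em $k_\w$-space} if it is the union of an increasing sequence of compact sets $K_n$ such that a set is closed whenever its intersection with each $K_n$ is closed.

\begin{theorem}\label{komega}
Every countable $k_\w$-space is $M$-equivalent to a topological sum of countably many countable compact metrizable spaces.
\end{theorem}

The second result says that every counterexample resembles those given by Theorem~\ref{komega}. A set $A\subseteq Y$ is {\em bounded in $Y$} if each continuous real-valued function on $Y$ is bounded on $A$. We call a nonempty closed set $H\subseteq Y$ {\em boundedly meager} if $H$ is the union of an increasing sequence of closed sets $H_n$, nowhere dense in $H$, such that each subset of $H$ bounded in $Y$ lies in some $H_n$. A topological vector space $V$ is a {\em linear retract} of a topological vector space $W$ if there are continuous linear maps $T\colon W\to V$ and $R\colon V\to W$ such that $TR$ is the identity.

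\begin{theorem}\label{criterion}
Let $X$ be scattered (resp. hereditarily Baire), and let $C_p(Y)$ be a linear retract of $C_p(X)$. Then the following conditions are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $Y$ is scattered (resp. hereditarily Baire);
\item $Y$ has no boundedly meager subsets.
\end{enumerate}
\end{theorem}

Together with Lemma~\ref{classes}(i), this contains both parts of Theorem~\ref{KK} and extends them to $l$-equivalence. For bounded functions the obstruction disappears.

\begin{theorem}\label{star}
Let $X$ be scattered (resp. hereditarily Baire), and let $C_p^*(Y)$ be a linear retract of $C_p^*(X)$. Then $Y$ is scattered (resp. hereditarily Baire).
\end{theorem}

Parts of our argument resemble Bardyla's proof~\cite{Bar} that a locally compact, separable, first-countable, countably compact inverse topological semigroup is compact. He projects the semigroup onto a semilattice and embeds the latter into a compact one. A failure of compactness of the semilattice then yields a chain whose limit lies in the remainder, and he rules such chains out. Chains in a compact semilattice also appear in our proof of a compactness statement about measures, Proposition~\ref{conc}, on which Theorems~\ref{criterion} and~\ref{star} rest. In the last step of Bardyla's proof, a sequence $e_n\to e$ is translated to a sequence $e_nh\to h$. Infinitely many similar translations, performed in a free group, give Theorem~\ref{komega}. The theorems of~\cite{Bar} on inverse semigroups are not needed here.

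In Section~\ref{ops} we describe operators by measures and find closed sets on which these measures are automatically bounded. Section~\ref{chains} deals with chains and contains Proposition~\ref{conc}. Theorems~\ref{star} and~\ref{komega} are proved in Sections~\ref{bounded} and~\ref{free}, respectively. In Section~\ref{final} we prove Theorem~\ref{criterion} and Main Theorem~\ref{main}, and discuss linear surjections.

\section{Operators between function spaces and automatic boundedness}\label{ops}

Let $L(X)$ be the set of finitely supported signed measures $\mu=\sum_x\mu(x)\delta_x$ on a space $X$. Put $\supp\mu=\{x:\mu(x)\neq0\}$ and
$$\mu(f)=\sum_x\mu(x)f(x),\qquad |\mu|(A)=\sum_{x\in A}|\mu(x)|,\qquad \|\mu\|=|\mu|(X).$$
We view $L(X)$ as a subset of the dual of the Banach space $C^*(X)=C(\beta X)$ and give it the weak$^*$ topology.

\begin{lemma}[Folklore]\label{lsc}
For each open $U\subseteq X$ the function $\mu\mapsto|\mu|(U)$ is lower semicontinuous on $L(X)$. Moreover, $\|\mu\|$ is the norm of $\mu$ as a functional on $C^*(X)$.
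\end{lemma}

\begin{proof}
Since $X$ is Tychonoff and $\supp\mu$ is finite, $|\mu|(U)$ is the supremum of $\mu(f)$ over all continuous $f\colon X\to[-1,1]$ that vanish outside $U$. Both assertions follow.
\end{proof}

The continuous linear functionals on $C_p(X)$, and also those on $C_p^*(X)$, are exactly the elements of $L(X)$. So a continuous linear map $T\colon C_p(X)\to C_p(Y)$, or $T\colon C_p^*(X)\to C_p^*(Y)$, determines measures $\mu_y\in L(X)$ with $(Tf)(y)=\mu_y(f)$. The map $y\mapsto\mu_y$ is continuous, and we call it the {\em adjoint} of $T$.

The next lemma is essentially due to Arhangel'skii~\cite{A82}. We include a proof for completeness.

\begin{lemma}[Arhangel'skii]\label{arh}
Let $y\mapsto\mu_y$ be the adjoint of a continuous linear map $T\colon C_p(X)\to C_p(Y)$, and let $A$ be bounded in $Y$. Then $\sup_{y\in A}\|\mu_y\|<\infty$ and the set $\bigcup_{y\in A}\supp\mu_y$ is bounded in $X$.
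\end{lemma}

\begin{proof}
Fix $f\in C(X)$ and put $Z_m=\{x:|f(x)|\leq m\}$. Let $W$ consist of all $g\in C(X)$ that are bounded on each $Z_m$. The interiors of the sets $Z_m$ cover $X$, so the seminorms $p_m(g)=\sup_{Z_m}|g|$ make $W$ a Fr\'echet space.

The functionals $\mu_y$, $y\in A$, are continuous on $W$. They are pointwise bounded, because each $Tg$ is bounded on $A$. By the Banach--Steinhaus theorem, there are $m$ and $c$ such that $|\mu_y(g)|\leq c\,p_m(g)$ for all $y\in A$ and $g\in W$. As $C^*(X)\subseteq W$, we get $\|\mu_y\|\leq c$ for $y\in A$. Also, $\mu_y$ annihilates every bounded continuous function vanishing on the closed set $Z_m$, whence $\supp\mu_y\subseteq Z_m$. Thus $f$ is bounded on the union of the supports.
\end{proof}

\begin{definition}
A {\em splitting} of $Y$ over $X$ is a pair of continuous maps $Y\to L(X)$, $y\mapsto\mu_y$, and $X\to L(Y)$, $x\mapsto\nu_x$, such that
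\begin{equation}\label{one}
\sum_{x\in X}\mu_y(x)\,\nu_x(y)=1\quad\hbox{for all }y\in Y.
\end{equation}
Given a splitting and a positive integer $N$, put
$$X_N=\{x\in X:\|\nu_x\|\leq N\},\qquad Y_N=\{y\in Y:\|\mu_y\|\leq N,\ \supp\mu_y\subseteq X_N\}.$$
\end{definition}

\begin{lemma}\label{closed}
The sets $X_N$ and $Y_N$ are closed. The sets $Y_N$ increase and cover $Y$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lsc}, $X_N$ is closed. The set $Y_N$ is given by the inequalities $|\mu_y|(X)\leq N$ and $|\mu_y|(X\setminus X_N)\leq0$, so it is closed by the same lemma. The last assertion holds because supports are finite.
\end{proof}

\begin{proposition}\label{split}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $C_p^*(Y)$ is a linear retract of $C_p^*(X)$, then there is a splitting of $Y$ over $X$ such that $Y=Y_N$ for some $N$.
\item If $C_p(Y)$ is a linear retract of $C_p(X)$, then there is a splitting of $Y$ over $X$ such that each set bounded in $Y$ lies in some $Y_N$.
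\end{enumerate}
\end{proposition}

\begin{proof}
In either case take $T$ and $R$ from the definition of a linear retract, and let $y\mapsto\mu_y$ and $x\mapsto\nu_x$ be their adjoints. For $g\in C^*(Y)$ we have $g(y)=(TRg)(y)=\sum_x\mu_y(x)\nu_x(g)$. Hence $\delta_y=\sum_x\mu_y(x)\nu_x$. Comparing the coefficients at $y$ gives~\eqref{one}.

(i) For each $f\in C^*(X)$ the function $Tf$ is bounded, so the Banach--Steinhaus theorem yields $\sup_{y\in Y}\|\mu_y\|<\infty$. In the same way $\sup_{x\in X}\|\nu_x\|<\infty$. Any $N$ above both suprema works.

(ii) Let $A$ be bounded in $Y$. By Lemma~\ref{arh}, $\sup_{y\in A}\|\mu_y\|<\infty$ and the set $A'=\bigcup_{y\in A}\supp\mu_y$ is bounded in $X$. The same lemma, applied to $R$, gives $\sup_{x\in A'}\|\nu_x\|<\infty$. Then $A\subseteq Y_N$ for any $N$ above both suprema.
\end{proof}

\section{Chains in a semilattice of monotone functions}\label{chains}

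Throughout this section, $\theta$ is an ordinal and $N$ is a positive integer. Let $E$ be the set of all nondecreasing functions $e\colon\theta+1\to[-1,N]$. With the pointwise topology and the pointwise minimum, $E$ is a compact topological semilattice, and its natural order is the pointwise one.

Let $C\subseteq E$ consist of the functions that are continuous in the order topology. Thus $e\in C$ if and only if $e(\lambda)=\sup_{\xi<\lambda}e(\xi)$ for each nonzero limit ordinal $\lambda\leq\theta$. We think of $E\setminus C$ as the remainder of the semilattice $C$. For $e\in E$ and $\xi<\theta$ put $\Delta e(\xi)=e(\xi+1)-e(\xi)$.

\begin{lemma}\label{jumps}
If $e\in C$, then $e(\theta)-e(0)=\sum_{\xi<\theta}\Delta e(\xi)$.
\end{lemma}

\begin{proof}
We check that $e(\alpha)-e(0)=\sum_{\xi<\alpha}\Delta e(\xi)$ by induction on $\alpha\leq\theta$. The case $\alpha=0$ and the successor step are immediate. At a limit ordinal each side is the supremum of its earlier values.
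\end{proof}

In a compact topological semilattice an increasing sequence converges to its supremum (cf.~\cite[Section 3]{Bar}). The next lemma shows that a chain of this kind cannot lead from $C$ to the remainder.

\begin{lemma}\label{chain}
Every sequence $e_0\leq e_1\leq\cdots$ in $C$ converges in $E$ to an element of $C$.
\end{lemma}

\begin{proof}
The sequence converges to its pointwise supremum $h$. For a nonzero limit ordinal $\lambda\leq\theta$ we have
$$h(\lambda)=\sup_{k\in\w}\,\sup_{\xi<\lambda}e_k(\xi)=\sup_{\xi<\lambda}\,\sup_{k\in\w}e_k(\xi)=\sup_{\xi<\lambda}h(\xi).$$
Hence $h\in C$.
\end{proof}

A map $\rho$ from a space $S$ to an ordinal is called a {\em rank function} if the set $\{x\in S:\rho(x)<\xi\}$ is open in $S$ for every ordinal $\xi$. For the rest of this section fix a subspace $S$ of a space $X$, a rank function $\rho\colon S\to\theta$, and a nonempty set
$$B\subseteq\{\mu\in L(X):\|\mu\|\leq N,\ \supp\mu\subseteq S\}.$$
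We project $B$ into the semilattice $E$ by setting
$$\pi_\mu(\xi)=|\mu|(\{x\in S:\rho(x)<\xi\}),\qquad\xi\leq\theta.$$
Since supports are finite, $\pi_\mu\in C$. Moreover,
\begin{equation}\label{pi}
\pi_\mu(0)=0,\qquad\pi_\mu(\theta)=\|\mu\|,\qquad\Delta\pi_\mu(\xi)=|\mu|(\rho^{-1}(\xi)).
\end{equation}
The projection need not be continuous, but it has the following one-sided substitute for continuity.

\begin{lemma}\label{onesided}
For each $\mu\in B$ and $\eta>0$ there is an open neighborhood $V$ of $\mu$ in $B$ such that $\pi_{\mu'}(\xi)\geq\pi_\mu(\xi)-\eta$ for all $\mu'\in V$ and all $\xi\leq\theta$.
\end{lemma}

\begin{proof}
The set $J=\{0\}\cup\{\rho(x)+1:x\in\supp\mu\}$ is finite. Each set $\{x\in S:\rho(x)<\zeta\}$ is the trace on $S$ of an open subset of $X$, and the members of $B$ are supported in $S$. So Lemma~\ref{lsc} provides an open neighborhood $V$ of $\mu$ in $B$ such that $\pi_{\mu'}(\zeta)>\pi_\mu(\zeta)-\eta$ for all $\mu'\in V$ and $\zeta\in J$.

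Given $\xi\leq\theta$, let $\zeta$ be the largest element of $J$ with $\zeta\leq\xi$. Then $\pi_\mu(\xi)=\pi_\mu(\zeta)$. Therefore $\pi_{\mu'}(\xi)\geq\pi_{\mu'}(\zeta)>\pi_\mu(\xi)-\eta$ for all $\mu'\in V$.
\end{proof}

The following proposition is our main tool. It is close in spirit to results on fragmentability of dual balls. For compact scattered $X=S$ and injective $\rho$, it follows from the theorem of Namioka and Phelps~\cite{NP} that $C(X)$ is an Asplund space; see also~\cite{Rib}. We need it without any compactness assumption.

\begin{proposition}\label{conc}
For each $\e>0$ there are a finite set $I\subseteq\theta$ and a nonempty relatively open set $V\subseteq B$ such that $|\mu|(S\setminus\rho^{-1}(I))\leq\e$ for all $\mu\in V$.
\end{proposition}

\begin{proof}
Suppose that this fails for some $\e>0$. We construct measures $\mu_k\in B$ recursively, starting with an arbitrary $\mu_0$. Given $\mu_0,\dots,\mu_k$, consider the finite set
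$$I_k=\rho(\supp\mu_0\cup\dots\cup\supp\mu_k).$$
Apply Lemma~\ref{onesided} to $\mu_k$ and $\eta=2^{-k-1}$. By our assumption, the resulting neighborhood contains a measure $\mu_{k+1}$ with
\begin{equation}\label{escape}
|\mu_{k+1}|(S\setminus\rho^{-1}(I_k))>\e.
\end{equation}

The functions $e_k=\pi_{\mu_k}-2^{-k}$ belong to $C$. They form a chain, since
$$e_{k+1}=\pi_{\mu_{k+1}}-2^{-k-1}\geq\pi_{\mu_k}-2^{-k}=e_k.$$
By Lemma~\ref{chain}, they converge pointwise to some $h\in C$. Then $\pi_{\mu_k}\to h$ as well, and $h(0)=0$. Lemma~\ref{jumps} yields a finite set $I\subseteq\theta$ such that $\Delta h(\xi)>0$ for all $\xi\in I$ and
$$h(\theta)-\sum_{\xi\in I}\Delta h(\xi)<\e.$$
By~\eqref{pi}, $|\mu_k|(\rho^{-1}(\xi))\to\Delta h(\xi)>0$ for each $\xi\in I$. Hence $I\subseteq I_k$ for all large $k$. Using~\eqref{pi} once more, we obtain
$$\lim_{k\to\infty}|\mu_{k+1}|(S\setminus\rho^{-1}(I))=h(\theta)-\sum_{\xi\in I}\Delta h(\xi)<\e.$$
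For large $k$ these two facts contradict~\eqref{escape}.
\end{proof}

\section{Bounded parts of a splitting}\label{bounded}

In this section we show that the sets $Y_N$ inherit both properties from $X$ (see Theorem~\ref{local}). Two lemmas supply the rank functions.

\begin{lemma}[Folklore]\label{rank}
Let $\mathcal V$ be a family of subsets of a space $S$ such that each nonempty closed $Z\subseteq S$ has a nonempty relatively open subset belonging to $\mathcal V$. Then there is a rank function from $S$ onto an ordinal whose fibers belong to $\mathcal V$.
\end{lemma}

\begin{proof}
As long as the closed set $Z_\xi=S\setminus\bigcup_{\zeta<\xi}V_\zeta$ is nonempty, choose a nonempty relatively open subset $V_\xi\in\mathcal V$ of $Z_\xi$. Then $Z_{\xi+1}=Z_\xi\setminus V_\xi$ is closed, and at limit stages $Z_\xi$ is an intersection of closed sets. The recursion exhausts $S$. Put $\rho(x)=\xi$ for $x\in V_\xi$.
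\end{proof}

\begin{lemma}\label{baire}
Let $Z$ be a nonempty Baire space, and let $x\mapsto\nu_x$ be a continuous map from $Z$ to $L(Y)$ with $\sup_{x\in Z}\|\nu_x\|<\infty$. Let a closed set $H\subseteq Y$ be the union of an increasing sequence of closed sets $H_n$. Then for each $\e>0$ there are $n\in\w$ and a nonempty open set $V\subseteq Z$ such that $|\nu_x|(H\setminus H_n)<\e$ for all $x\in V$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lsc}, the functions $a(x)=|\nu_x|(Y\setminus H)$ and $a_n(x)=|\nu_x|(Y\setminus H_n)$ are lower semicontinuous. Put $s=\sup_{x\in Z}a(x)<\infty$. The set $W=\{x:a(x)>s-\e\}$ is nonempty and open, and the sets $Z_n=\{x:a_n(x)\leq s\}$ are closed.

As $\supp\nu_x$ is finite, $a_n(x)=a(x)$ for all large $n$. Thus the sets $Z_n$ cover $Z$. Since $Z$ is Baire, some $Z_n\cap W$ contains a nonempty open set $V$. For $x\in V$ we have $|\nu_x|(H\setminus H_n)=a_n(x)-a(x)<\e$.
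\end{proof}

\begin{theorem}\label{local}
Let $X$ be scattered (resp. hereditarily Baire). Then for every splitting of $Y$ over $X$ and every positive integer $N$, the space $Y_N$ is scattered (resp. hereditarily Baire).
\end{theorem}

\begin{proof}
Assume the contrary. Then $Y_N$ has a nonempty closed subset $H$ that has no isolated points (resp. is meager in itself). By Lemma~\ref{closed}, $H$ is closed in $Y$ and $S=X_N$ is closed in $X$. Put $\e=1/(3N)$. Let $\mathcal V$ be the family of all $V\subseteq S$ for which there is a set $D$, nowhere dense in $H$, such that
$$|\nu_x(y)|\leq\e\quad\hbox{for all }x\in V\hbox{ and }y\in H\setminus D.$$

Let us check that $\mathcal V$ satisfies the hypothesis of Lemma~\ref{rank}. Fix a nonempty closed $Z\subseteq S$. In the scattered case, take an isolated point $x$ of $Z$. The finite set $D=H\cap\supp\nu_x$ is nowhere dense in $H$, so $\{x\}\in\mathcal V$. In the hereditarily Baire case, write $H$ as the union of an increasing sequence of closed sets $H_n$ that are nowhere dense in $H$. Since $Z$ is Baire, Lemma~\ref{baire} gives a nonempty relatively open subset of $Z$ that belongs to $\mathcal V$, with $D=H_n$ for some $n$.

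So there are a rank function $\rho\colon S\to\theta$ and sets $D_\xi$, $\xi<\theta$, nowhere dense in $H$, such that
\begin{equation}\label{small}
|\nu_x(y)|\leq\e\quad\hbox{whenever }x\in S\hbox{ and }y\in H\setminus D_{\rho(x)}.
\end{equation}
As $H\subseteq Y_N$, Proposition~\ref{conc} applies to $B=\{\mu_y:y\in H\}$. By the continuity of $y\mapsto\mu_y$, we get a finite set $I\subseteq\theta$ and a nonempty relatively open set $O\subseteq H$ such that
\begin{equation}\label{tail}
|\mu_y|(S\setminus\rho^{-1}(I))\leq\e\quad\hbox{for all }y\in O.
\end{equation}
The set $\bigcup_{\xi\in I}D_\xi$ is nowhere dense in $H$, so it misses some $y\in O$. Recall that $\mu_y$ is supported in $S$, that $\|\mu_y\|\leq N$, and that $|\nu_x(y)|\leq N$ for $x\in S$. Now~\eqref{one},~\eqref{small} and~\eqref{tail} give
\begin{align*}
1&\leq\sum_{x\in\rho^{-1}(I)}|\mu_y(x)|\,|\nu_x(y)|+\sum_{x\in S\setminus\rho^{-1}(I)}|\mu_y(x)|\,|\nu_x(y)|\\
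&\leq N\e+\e N=\frac23,
\end{align*}
which is absurd.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{star}}]
Proposition~\ref{split}(i) gives a splitting with $Y=Y_N$ for some $N$. Apply Theorem~\ref{local}.
\end{proof}

\section{Countable $k_\w$-spaces}\label{free}

Let $F(X)$ denote the free topological group of $X$. It is generated by its subspace $X$, and each continuous map $\varphi$ from $X$ to a topological group extends to a continuous homomorphism $\hat\varphi$ on $F(X)$. We shall use two standard facts. A countable compact space is metrizable, zero-dimensional and scattered. A nonempty closed subset of a zero-dimensional separable metrizable space is a retract of that space (see~\cite[Theorem 7.3]{Kec}).

Changing a free basis along a retraction is a classical device of Graev~\cite{Gr}, developed by Okunev~\cite{Ok}. Related decompositions of function spaces appear in~\cite{A90}. The point of the proof below is that in a $k_\w$-space infinitely many such changes can be composed. Each of them preserves scatteredness, but their composition need not.

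\begin{proof}[{\bf Proof of Theorem~\ref{komega}}]
Let $Y$ be a countable $k_\w$-space. If $Y$ is compact, there is nothing to prove. Otherwise its topology is determined by a strictly increasing sequence of compact sets $K_n$, and we may assume that $K_0$ is a singleton $\{o\}$.

For each $n$, the nonempty open subset $K_{n+1}\setminus K_n$ of $K_{n+1}$ contains a point $w_n$ isolated in $K_{n+1}$. The set $K_n'=K_{n+1}\setminus\{w_n\}$ is compact and contains $K_n$. Fix a retraction $r_n\colon K_n'\to K_n$. Let $q_n\colon K_n'\to P_n$ be the quotient map that collapses $K_n$ to a point $z_n$. Each $P_n$ is a countable compact Hausdorff space. We shall show that $Y$ is $M$-equivalent to
$$X=\{o\}\oplus\bigoplus_{n\in\w}P_n.$$

Define $\varphi\colon X\to F(Y)$ by $\varphi(o)=o$ and
$$\varphi(q_n(y))=w_n\,y\,r_n(y)^{-1}\quad\hbox{for }y\in K_n'.$$
The right-hand side is continuous in $y$ and equals $w_n$ for $y\in K_n$. Hence $\varphi$ is well defined and continuous, and $\varphi(z_n)=w_n$.

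Define $\psi\colon Y\to F(X)$ recursively. Put $\psi(o)=o$. If $\psi$ is defined and continuous on $K_n$, put $\psi(w_n)=z_n$ and
$$\psi(y)=z_n^{-1}\,q_n(y)\,\psi(r_n(y))\quad\hbox{for }y\in K_n'.$$
For $y\in K_n$ this agrees with the previous value. Since $w_n$ is isolated in $K_{n+1}$, the extended map is continuous on $K_{n+1}$. Being continuous on each $K_n$, the map $\psi$ is continuous on $Y$.

Clearly $\hat\psi(\varphi(o))=o$, and for $y\in K_n'$ we have
$$\hat\psi(\varphi(q_n(y)))=z_n\,\psi(y)\,\psi(r_n(y))^{-1}=q_n(y).$$
So $\hat\psi\hat\varphi$ is the identity of $F(X)$. Next, $\hat\varphi(\psi(o))=o$ and $\hat\varphi(\psi(w_n))=w_n$ for all $n$. If $\hat\varphi\psi$ is the identity on $K_n$, then for $y\in K_n'$ we get
$$\hat\varphi(\psi(y))=w_n^{-1}\cdot w_n\,y\,r_n(y)^{-1}\cdot r_n(y)=y.$$
By induction, $\hat\varphi\hat\psi$ is the identity of $F(Y)$. Thus $\hat\varphi$ is a topological isomorphism.
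\end{proof}

\begin{example}\label{ex}
Consider the compact semilattice $(\w+1)^\w$ with the coordinatewise minimum as multiplication. Let $e$ be its identity, that is, the constant sequence with value $\w$. Put
$$K_n=\{y\in(\w+1)^\w:y(i)=\w\hbox{ for all }i\geq n\},\qquad Y=\bigcup_{n\in\w}K_n.$$
Declare a subset of $Y$ closed if its trace on each $K_n$ is closed in the product topology. Then $Y$ is a countable Hausdorff $k_\w$-space, and such spaces are normal (see~\cite{FT}).

Fix $n\in\w$ and $h\in K_n$. Let $e_k$ take the value $k$ at the coordinate $n$ and the value $\w$ elsewhere. In $K_{n+1}$ we have $e_k\to e$, and hence $e_kh\to h$. None of the points $e_kh$ lies in $K_n$. So each $K_n$ is nowhere dense in $Y$. Consequently, $Y$ is meager in itself and has no isolated points.
\end{example}

\section{Proof of the main result and final remarks}\label{final}

We begin with Theorem~\ref{criterion}, which says that boundedly meager sets are the only obstruction to the preservation of either property.

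\begin{proof}[{\bf Proof of Theorem~\ref{criterion}}]
(i) $\Rightarrow$ (ii): A boundedly meager set is nonempty, closed and meager in itself. A hereditarily Baire space, and in particular a scattered one, has no such subsets.

(ii) $\Rightarrow$ (i): Take the splitting given by Proposition~\ref{split}(ii), and let $H\subseteq Y$ be nonempty and closed. The closed sets $H\cap Y_N$ increase and cover $H$. Each subset of $H$ bounded in $Y$ lies in one of them. As $H$ is not boundedly meager, some $H\cap Y_N$ contains a nonempty set $O$ that is open in $H$.

By Theorem~\ref{local}, the space $H\cap Y_N$ is scattered (resp. Baire), and therefore so is its open subspace $O$. It follows that $H$ has an isolated point (resp. is not meager in itself).
\end{proof}

\begin{lemma}\label{classes}
A space $Y$ has no boundedly meager subsets in each of the following cases:
\begin{enumerate}[label=(\roman*)]
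\item every nonempty closed subspace of $Y$ is Fr\'echet--Urysohn at some point;
\item $Y$ is a $q$-space;
\item $Y$ is pseudocompact.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that sets $H_n$, $n\in\w$, witness that $H\subseteq Y$ is boundedly meager. In each case we find a subset of $H$ that is bounded in $Y$ and lies in no $H_n$.

(i) Let $H$ be Fr\'echet--Urysohn at $y$. Since $H$ has no isolated points, some sequence of points $y_n\in H\setminus\{y\}$ converges to $y$. Choose sets $U_n$ open in $H$ with $y_n\in U_n$ and $y\notin\overline{U_n}$. The closure of $A=\bigcup_{n\in\w}(U_n\setminus H_n)$ contains each $y_n$, and hence contains $y$. So there are points $a_k\in U_{n_k}\setminus H_{n_k}$ converging to $y$. As $y\notin\overline{U_n}$ for all $n$, we have $n_k\to\infty$. The compact set $\{y\}\cup\{a_k:k\in\w\}$ is as required.

(ii) Pick $y\in H$ and neighborhoods $U_n$ of $y$ as in the definition of a $q$-space. We may assume that they are open and decreasing. Every sequence of points $y_n\in U_n$ is then bounded in $Y$. Indeed, if $|g(y_{n_k})|\to\infty$ for some $g\in C(Y)$ and $n_0<n_1<\cdots$, then the points $y_{n_k}\in U_k$ have no cluster point. It remains to choose $y_n\in(U_n\cap H)\setminus H_n$.

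(iii) The set $H$ itself is bounded in $Y$.
\end{proof}

\begin{proof}[{\bf Proof of Main Theorem~\ref{main}}]
(i) The countable space $Y$ from Example~\ref{ex} has no isolated points and is not Baire. By Theorem~\ref{komega}, it is $M$-equivalent to a topological sum $X$ of countably many countable compact metrizable spaces. The space $X$ is countable, metrizable and scattered, and hence hereditarily Baire. Being $M$-equivalent, $X$ and $Y$ are also $A$-equivalent and $l$-equivalent.

(ii) If $X$ and $Y$ are $l$-equivalent, then $C_p(Y)$ is a linear retract of $C_p(X)$. So the assertion follows from Lemma~\ref{classes} and Theorem~\ref{criterion}.
\end{proof}

For scatteredness, Proposition~\ref{conc} also applies to surjections that have no continuous linear right inverse. Earlier results on scatteredness and surjections are discussed in~\cite{KK,LV}.

\begin{proposition}\label{surj}
Let $X$ be scattered. Then $Y$ is scattered in each of the following cases:
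\begin{enumerate}[label=(\roman*)]
\item there is a continuous linear surjection $T\colon C_p^*(X)\to C_p^*(Y)$;
\item $Y$ is a $q$-space and there is a continuous linear surjection $T\colon C_p(X)\to C_p(Y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $y\mapsto\mu_y$ be the adjoint of $T$, and suppose that a nonempty set $H\subseteq Y$ has no isolated points. We first choose decreasing nonempty open subsets $U_k$, $k\geq1$, of $H$ such that $\sup_{y\in U_1}\|\mu_y\|<\infty$.

In case (i), put $U_k=H$ and apply the Banach--Steinhaus theorem. In case (ii), let $U_k$ be the traces on $H$ of decreasing open neighborhoods of a point of $H$, chosen as in the definition of a $q$-space. As in the proof of Lemma~\ref{classes}(ii), each sequence of points $y_k\in U_k$ is bounded in $Y$. By Lemma~\ref{arh}, no such sequence satisfies $\|\mu_{y_k}\|>k$ for all $k$. So the norms are bounded on some $U_k$, and we discard the preceding sets.

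By Lemma~\ref{rank}, $X$ has an injective rank function. For each $k$, Proposition~\ref{conc} then gives a finite set $P\subseteq X$ and a nonempty open set $O\subseteq U_k$ such that $|\mu_y|(X\setminus P)\leq1/k$ for all $y\in O$. The set $O$ is infinite, and the restrictions of the measures $\mu_y$, $y\in O$, to $P$ lie in a bounded subset of a finite-dimensional space. Hence there are distinct $y_k,y_k'\in U_k$ with $\|\mu_{y_k}-\mu_{y_k'}\|\leq3/k$.

Let $S$ be the union of the supports of all the measures $\mu_{y_k}$ and $\mu_{y_k'}$. Every $f$ in the domain of $T$ is bounded on $S$. This is obvious in case (i) and follows from Lemma~\ref{arh} in case (ii). Writing a given $g\in C^*(Y)$ as $Tf$, we obtain
$$k\,|g(y_k)-g(y_k')|\leq3\sup_{x\in S}|f(x)|\quad\hbox{for all }k.$$
Thus the functionals $k(\delta_{y_k}-\delta_{y_k'})$ are pointwise bounded on $C^*(Y)$. Their norms equal $2k$, contrary to the Banach--Steinhaus theorem.
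\end{proof}

Our argument for the hereditary Baire property uses the right inverse through the identity~\eqref{one}. We therefore leave the following question open.

\begin{problem}
Let $X$ and $Y$ be metrizable spaces such that $C_p(Y)$ is a continuous linear image of $C_p(X)$. If $X$ is hereditarily Baire, must $Y$ be hereditarily Baire?
\end{problem}

\end{document}
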